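\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Fractional Calder\'on problem for continuous metrics]{Generic global uniqueness in the fractional anisotropic Calder\'on problem for continuous metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in dimensions three and higher, a generic continuous Riemannian metric is determined by the partial exterior Dirichlet--to--Neumann map of its fractional Laplace--Beltrami operator. The determination holds among all bounded measurable media, up to a bi-Lipschitz change of variables fixing the exterior. The same is true for generic metrics in each little H\"older class, for matrix and scalar conductivities, and for Gel'fand's problem on closed manifolds of unknown topology. The proof develops a boundary control argument which uses unique continuation for only one of the two media. It applies under a weak convexity condition that allows trapping, and we show that this condition can always be achieved by a conformal change which is small in the H\"older norm.
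\end{abstract}

\maketitle

\section{Introduction and statement of results}

The anisotropic Calder\'on problem is to recover a Riemannian metric, up to a change of variables, from the Cauchy data of its harmonic functions. In dimensions $n\ge3$ the answer depends on regularity. Recent preprints establish uniqueness for smooth metrics \cite{O1}, and nonuniqueness for bounded measurable scalar conductivities in three dimensions \cite{O2}.

The fractional version of the problem goes back to \cite{GSU}. For smooth metrics it was solved on closed manifolds in \cite{FGKU}, and for exterior measurements by Feizmohammadi, Ghosh, Krupchyk, R\"uland, Sj\"ostrand and Uhlmann \cite{FGKRSU}. These proofs recover the heat kernel on an open set and then apply the boundary control method. That method needs unique continuation for both of the metrics being compared. Below Lipschitz regularity, unique continuation can fail in every H\"older class, already for elliptic equations \cite{Pl,Mi,Ma}.

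The goal of this paper is to prove global uniqueness below this threshold. We show that a typical continuous metric is distinguished by its fractional data from every inequivalent uniformly elliptic medium, however rough.

Throughout, $n\ge3$. Let $\Omega\subset\R^n$ be a bounded open set with smooth boundary and let $\Omega_e=\R^n\setminus\overline\Omega$. Fix a compact set $K\subset\Omega$ with nonempty interior and connected complement. Let $M$ be either $\R^n$ with the Euclidean metric $e$, or a closed connected smooth $n$-manifold with a smooth reference metric $e$.

A \emph{medium} on $M$ is a pair $m=(g,\mu)$, consisting of a measurable Riemannian metric $g$ and a measure $\mu=\rho\,dV_e$, such that $C^{-1}e\le g\le Ce$ and $C^{-1}\le\rho\le C$ for some $C$. When $M=\R^n$ we also require that $m=(e,dx)$ outside $K$. Let $L_m$ be the self-adjoint operator on $L^2(M,\mu)$ associated with the form
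\[
E_m(u)=\int_M|du|_g^2\,d\mu,\qquad u\in H^1(M).
\]
Thus $L_m=-\Delta_g$ if $m=(g,dV_g)$, and $L_m=-\nabla\cdot\gamma\nabla$ if $m=(\gamma^{-1},dx)$.

Let $M=\R^n$, let $0<s<1$, and let $W_1,W_2\subset\Omega_e$ be nonempty open sets. For $f\in C_0^\infty(W_1)$, let $u^f\in H^s(\R^n)$ be the energy solution of
\[
L_m^su=0\quad\text{in }\Omega,\qquad u=f\quad\text{in }\Omega_e .
\]
The partial exterior Dirichlet--to--Neumann map is
\[
\Lambda_m^{W_1,W_2}f=(L_m^su^f)|_{W_2}.
\]

Media $m_j=(g_j,\mu_j)$ on manifolds $M_j$, $j=1,2$, with a common open subset $O$ are called \emph{equivalent over $O$} if there is a bi-Lipschitz homeomorphism $\Phi:M_1\to M_2$ with
\[
\Phi|_O=\mathrm{Id},\qquad g_1=\Phi^*g_2\ \text{ a.e.},\qquad \Phi_*\mu_1=\mu_2 .
\]
Composition with $\Phi$ is then unitary and intertwines the two operators. Hence media which are equivalent over $\Omega_e$ have the same exterior data.

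For $0\le\theta<1$, let $X^\theta$ be the set of metrics $g$ on $\R^n$ such that $g-e$ lies in the $C^\theta$ closure of the smooth tensors supported in the interior of $K$. With the $C^\theta$ topology this is a Baire space. The case $\theta=0$ is that of continuous metrics. Our main result is as follows.

\begin{thm}\label{thm_main}
Let $n\ge3$ and $0\le\theta<1$. There is a dense $G_\delta$ set $\mathcal R\subset X^\theta$ with the following property. Let $g\in\mathcal R$, let $m_1=(g,dV_g)$, and let $m_2$ be any medium on $\R^n$. If
\begin{equation}\label{eq_data}
\Lambda_{m_1}^{W_1,W_2}=\Lambda_{m_2}^{W_1,W_2}
\end{equation}
for some $s\in(0,1)$ and some nonempty open $W_1,W_2\subset\Omega_e$, then $m_1$ and $m_2$ are equivalent over $\Omega_e$.

The same statement holds with $m_1=(g,dx)$. In both cases it also holds with $X^\theta$ replaced by its subset of scalar multiples $c(x)e$ of the Euclidean metric.
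\end{thm}

No genericity, continuity or closeness to $m_1$ is assumed for $m_2$. In the isotropic case the gauge disappears.

\begin{cor}\label{cor_main}
For $\gamma$ in a dense $G_\delta$ subset of the scalar elements of $X^\theta$, the partial exterior Dirichlet--to--Neumann map of $(-\nabla\cdot\gamma\nabla)^s$ determines $\gamma$ among all uniformly positive $L^\infty$ scalar conductivities equal to $1$ outside $K$.
\end{cor}

Indeed, the map $\Phi$ of Theorem \ref{thm_main} is then a $1$-quasiconformal homeomorphism of $\R^n$. It is a M\"obius map by Liouville's theorem \cite{Ge}, and it fixes an open set, so it is the identity.

The method also applies to Gel'fand's problem. Let $p^m_t(x,y)$ be the kernel of $e^{-tL_m}$ with respect to $\mu$. We say that two media \emph{have the same heat data on $O$} if they agree on $O$ and their heat kernels agree on $O\times O$ for all $t>0$. For a closed manifold $M$, let $X^\theta(M)$ be the set of metrics which are $C^\theta$ limits of smooth ones.

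\begin{thm}\label{thm_closed}
Let $M_1$ be a closed connected smooth manifold of dimension $n\ge3$, let $\overline O\subset M_1$ be a smoothly embedded closed ball with interior $O$, and let $0\le\theta<1$. For $g$ in a dense $G_\delta$ subset of $X^\theta(M_1)$ the following holds. Let $M_2$ be any closed connected smooth $n$-manifold in which $\overline O$ is smoothly embedded. Then every medium on $M_2$ with the same heat data on $O$ as $(g,dV_g)$ is equivalent to it over $O$.
\end{thm}

Both theorems come from a comparison of a smooth medium with a measurable one. We say that a smooth metric $g$ satisfies \emph{condition} (P) on a compact set $A\subset M$ if there is $\psi\in C^\infty(M)$ such that
\begin{equation}\tag{P}
\text{for each }y\in A\text{ there is }v\in T_yM\text{ with }d\psi(v)=0\text{ and }\Hess_g\psi(v,v)>0 .
\end{equation}
The level sets of $\psi$ need only one positive principal curvature. In particular they may be saddle shaped.

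\begin{thm}\label{thm_smooth}
Let either $M_1=M_2=\R^n$ and $O=\Omega_e$, or let $M_1,M_2,O$ be as in Theorem \ref{thm_closed}. Let $m_1$ be a smooth medium on $M_1$ whose metric satisfies \textup{(P)} on $M_1\setminus O$. Then every medium $m_2$ on $M_2$ with the same heat data on $O$ is equivalent to $m_1$ over $O$.
\end{thm}

We now describe the proof. Equality of the heat data gives an isometry $J:L^2(\mu_1)\to L^2(\mu_2)$ intertwining the two operators. To each $y\in M_1$ we attach the compact set $S_y\subset M_2$ to which $J$ sends functions concentrated at $y$. Unique continuation in $m_1$ and finite speed of propagation in $m_2$ show that $y\mapsto S_y$ is $1$-Lipschitz for the Hausdorff distance.

The usual boundary control argument would now interchange the two media, which is not possible here. Instead we place $y$ on short geodesics whose endpoints have already been identified. Varadhan's formula and the triangle inequality then force $n$ distance functions to be constant on $S_y$. This produces a branched covering from part of $M_2$ onto a neighborhood of $y$, which turns out to have one sheet.

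Condition (P) supplies the geodesics. It may fail for a given metric. However, by corrugating the level sets of $\psi$ and the conformal factor at the same time, we show that it holds on a $C^\theta$-dense set of metrics. Finally, compactness for $G$-convergence shows that the uniquely determined metrics form a $G_\delta$ set.

\begin{rem}
Closed geodesics cannot be avoided in Theorem \ref{thm_main}. A metric which is very small near the core of a solid torus has a closed geodesic in that torus, and so does every smooth metric that is $C^0$-close to it. Thus nontrapping metrics are not dense, and neither are metrics with a strictly convex function. This is why (P) asks for only one direction of convexity.
\end{rem}

\begin{rem}
Genericity is meant in the sense of Baire. We do not prove uniqueness for every continuous or H\"older metric, nor an almost sure statement. We also do not know whether (P) can be omitted from Theorem \ref{thm_smooth}.
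\end{rem}

\subsection{Previous literature}
A potential was recovered from exterior measurements in \cite{GSU}, and in the presence of a known variable principal part in \cite{GLX}. For an unknown principal part, one approach reduces the fractional problem to the local one \cite{GU,CGRU}; stability is treated in \cite{BR}. The other approach passes through the heat kernel \cite{FGKU,FGKRSU}. It has recently given the simultaneous recovery of a smooth closed manifold and a potential \cite{FKU}. Bounded measurable conductivities are studied in \cite{UZ} for the fractional conductivity operator, which is not a fractional power of a local operator.

The boundary control method is due to Belishev and, on manifolds, to Belishev and Kurylev \cite{BK}. It rests on Tataru's theorem \cite{Ta}; see \cite{KKL,HLOS}. Metrics of limited regularity under Ricci curvature bounds are treated in \cite{AKKLT,HL}, and \cite{HL} contains a version of Tataru's theorem for Lipschitz metrics. In the negative direction, failure of unique continuation gives H\"older counterexamples to the local Calder\'on problem with partial boundary data \cite{DKN}. We know of no published uniqueness theorem in dimensions $n\ge3$ that covers a residual set of continuous or H\"older metrics.

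Several ingredients are borrowed. Section \ref{sec_reduction} adapts the moment argument of \cite{FGKU} and the symmetry argument of \cite{FGKRSU}; see also \cite[Proposition 2.2]{FKU}. Since our media agree near $\partial\Omega$, the Vishik--Eskin estimates are not needed. Layer stripping along a strictly convex foliation is familiar from \cite{UV,SUV}. The computation in Step 4 of Proposition \ref{prop_step} is the standard one for harmonic morphisms \cite{Fu}. The corrugations are in the spirit of Nash \cite{Na}, and the category argument follows a scheme going back to Orlicz \cite{Or}.

\subsection{Organization of the paper}
Section \ref{sec_direct} collects facts about rough media and recovers the heat kernel from the exterior data. Theorem \ref{thm_smooth} is proved in Section \ref{sec_smooth}. Theorems \ref{thm_main} and \ref{thm_closed} are proved in Section \ref{sec_generic}.

\section{Rough media and the exterior Dirichlet problem}\label{sec_direct}

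All functions are real valued. Objects attached to a medium $m_j$ carry the index $j$.

\subsection{Some facts about the heat and wave equations}
For a medium $m$, write $L=L_m$ and $C(t)=\cos(t\sqrt L)$, and set
\[
d(x,y)=\sup\{\phi(x)-\phi(y):\ \phi\text{ Lipschitz},\ |d\phi|_g\le1\text{ a.e.}\}.
\]
This distance is comparable to that of $e$. If $g$ is smooth, it is the Riemannian distance. Its open balls are denoted by $B(x,r)$. We use the following known results.

\begin{itemize}
\item[(F1)] The heat kernel is continuous and satisfies Gaussian bounds \cite{St}. In particular, a function in the domain of every power of $L$ is continuous.
\item[(F2)] For $f\in L^2$, $\supp C(t)f\subset\{d(\cdot,\supp f)\le|t|\}$. This is equivalent to the Davies--Gaffney estimate; see \cite{St,Si}.
\item[(F3)] For all $x,y$, we have $4t\log p_t(x,y)\to-d(x,y)^2$ as $t\to0$. For measurable coefficients this is due to Norris \cite{No}.
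\item[(F4)] Let $m$ be smooth, $V$ open and $T>0$. If $f\in L^2$ and $C(t)f=0$ on $V$ for $|t|<T$, then $f=0$ on $\{d(\cdot,V)<T\}$; see \cite{Ta,KKL}. By duality, the closed span of the functions $C(t)f$, with $f\in L^2(V)$ and $|t|<T$, contains $L^2(\{d(\cdot,V)<T\})$.
\end{itemize}

\subsection{Solvability of the exterior Dirichlet problem}
Let $M=\R^n$ and $\E(u,v)=(L^{s/2}u,L^{s/2}v)_{L^2(\mu)}$. By the spectral theorem,
\[
\E(u,u)=c_s\int_0^\infty\inf_{v\in H^1}\big(\|u-v\|_{L^2(\mu)}^2+tE_m(v)\big)\frac{dt}{t^{1+s}} .
\]
Hence $\E$ has domain $H^s(\R^n)$ and is comparable to the Euclidean fractional energy. It is therefore coercive on $\widetilde H^s(\Omega)$, the closure of $C_0^\infty(\Omega)$ in $H^s(\R^n)$. For each $h\in H^s(\R^n)$, the Lax--Milgram lemma gives a unique $u^h\in h+\widetilde H^s(\Omega)$ with $\E(u^h,\cdot)=0$ on $\widetilde H^s(\Omega)$. By definition, $\langle\Lambda_m^{W_1,W_2}f,\varphi\rangle=\E(u^f,\varphi)$ for $\varphi\in C_0^\infty(W_2)$.

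For functions in $H^s(\R^n)$ we have
\begin{gather}
\E(u^h,f)=\E(u^h,u^f)=\E(u^f,h),\label{eq_sym}\\
\E(u,\varphi)=\frac1{\Gamma(-s)}\int_0^\infty(e^{-tL}u-u,\varphi)_{L^2(\mu)}\frac{dt}{t^{1+s}} .\label{eq_heat}
\end{gather}

\subsection{From the partial exterior Dirichlet--to--Neumann map to the heat kernel}\label{sec_reduction}

\begin{lem}\label{lem_moment}
Let $m_1,m_2$ be media on $\R^n$, let $h\in H^s(\R^n)$, and put $u_j=u_j^h$. Suppose that $\E_1(u_1,\cdot)=\E_2(u_2,\cdot)$ on $C_0^\infty(W)$ for some nonempty open $W\subset\Omega_e$. Then this equality holds on $H^s(\R^n)$, and
\[
e^{-tL_1}u_1=e^{-tL_2}u_2\quad\text{in }\R^n\setminus K,\quad t>0 .
\]
\end{lem}

\begin{proof}
The function $v=e^{-tL_1}u_1-e^{-tL_2}u_2$ solves the Euclidean heat equation outside $K$. For $\varphi\in C_0^\infty(W)$ put $w_\varphi(t)=\int v(t)\varphi\,dx$. Then $w_\varphi$ is bounded and $w_\varphi'=w_{\Delta\varphi}$.

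For small $|\tau|$, the functions $C_j(\tau)\varphi$ coincide and are supported in $\Omega_e$, where $u_1=u_2$. The formula
\[
e^{-tL}=(4\pi t)^{-1/2}\int_\R e^{-\tau^2/4t}C(\tau)\,d\tau
\]
therefore gives $|w_\varphi(t)|\le Ce^{-c/t}$ for some $c>0$.

By \eqref{eq_heat}, $\int_0^\infty w_\varphi(t)t^{-1-s}\,dt=0$. Apply this to $\Delta^k\varphi$, integrate by parts, and put $r=1/t$. We obtain
\[
\int_0^\infty w_\varphi(1/r)\,r^{s-1}\,r^k\,dr=0,\qquad k=0,1,2,\dots
\]
The function $w_\varphi(1/r)r^{s-1}$ is integrable and decays exponentially. Its Fourier transform is thus holomorphic near $\R$ and flat at $0$, so $w_\varphi=0$.

Hence $v(t)=0$ on $W$. By spatial analyticity, $v(t)=0$ on the connected set $\R^n\setminus K$. Letting $t\to0$, we also get $u_1=u_2$ there. By \eqref{eq_heat}, the functionals $\E_j(u_j,\cdot)$ agree on $C_0^\infty(\R^n\setminus K)$. Both vanish on $C_0^\infty(\Omega)$. A partition of unity and density complete the proof.
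\end{proof}

\begin{prop}\label{prop_reduction}
Two media on $\R^n$ satisfying \eqref{eq_data} have the same heat data on $\Omega_e$.
\end{prop}

\begin{proof}
For $f\in C_0^\infty(W_1)$, Lemma \ref{lem_moment} with $W=W_2$ gives $\E_1(u_1^f,h)=\E_2(u_2^f,h)$ for all $h\in H^s(\R^n)$. By \eqref{eq_sym}, every $h\in H^s(\R^n)$ then satisfies the hypothesis of the lemma with $W=W_1$.

Let $\varphi\in C_0^\infty(\Omega_e)$ and take $h=L_1^{1-s}\varphi$. For $j=1,2$, the functional $\E_j(L_j^{1-s}\varphi,\cdot)$ is integration against $-\Delta\varphi$. In particular $u_1^h=h$. The lemma shows that $\E_2(u_2^h-L_2^{1-s}\varphi,\cdot)=0$, so $u_2^h=L_2^{1-s}\varphi$. It also shows that
\[
e^{-tL_1}L_1^{1-s}\varphi=e^{-tL_2}L_2^{1-s}\varphi\quad\text{in }\Omega_e .
\]
Let $\nu_j$ be the spectral measure of $\varphi$ for $L_j$. Pairing with $\varphi$ and using uniqueness for the Laplace transform, we get $\lambda^{1-s}d\nu_1=\lambda^{1-s}d\nu_2$. Neither $\nu_j$ has an atom at $0$, so $\nu_1=\nu_2$. The claim follows by polarization.
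\end{proof}

\section{Proof of Theorem \ref{thm_smooth}. A one-sided boundary control approach}\label{sec_smooth}

In this section $m_1$ is smooth, $m_2$ is an arbitrary medium, and they have the same heat data on $O$.

\subsection{From the heat kernel to a Lipschitz set-valued map}
The spectral measures of $L_1$ and $L_2$ agree on pairs of functions in $L^2(O)$. Hence
\[
J:\ \sum_iC_1(t_i)f_i\longmapsto\sum_iC_2(t_i)f_i,\qquad f_i\in L^2(O),
\]
is well defined and isometric. By (F4) it extends to an isometry $J:L^2(\mu_1)\to L^2(\mu_2)$, which is not known to be onto. It is the identity on $L^2(O)$. The addition formula for the cosine gives $JC_1(t)=C_2(t)J$. Therefore $Je^{-tL_1}=e^{-tL_2}J$, and $L_2Jf=JL_1f$ for $f$ in the domain of $L_1$.

For a nonempty bounded open set $V\subset M_1$, let $\Sigma(V)$ be the smallest closed subset of $M_2$ which supports all $Jf$ with $f\in L^2(V)$. It is nonempty because $J$ is injective. By (F4) for $m_1$ and (F2) for $m_2$,
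\begin{equation}\label{eq_speed}
\Sigma(\{d_1(\cdot,V)<T\})\subset\{d_2(\cdot,\Sigma(V))\le T\}.
\end{equation}
Applying this to a ball in $O$, we see that all the sets $\Sigma(V)$ are compact. Thus
\[
S_y=\bigcap_{r>0}\Sigma(B_1(y,r)),\qquad y\in M_1,
\]
is nonempty and compact.

\begin{lem}\label{lem_S}
\textup{(i)} If $y,y'\in M_1$ and $x\in S_y$, there is $x'\in S_{y'}$ with $d_2(x,x')\le d_1(y,y')$.

\textup{(ii)} If $f\in L^2(\mu_1)$ has compact support, then $\supp Jf\subset\bigcup_{y\in\supp f}S_y$.
\end{lem}

\begin{proof}
Take $V=B_1(y',r)$ in \eqref{eq_speed} and let $r\to0$. By compactness,
\begin{equation}\label{eq_ball}
\Sigma(B_1(y',T))\subset\{d_2(\cdot,S_{y'})\le T\}.
\end{equation}
The left side contains $S_y$ whenever $T>d_1(y,y')$. This gives (i).

By (i), the union in (ii) is closed. Cover $\supp f$ by finitely many balls of radius $T$ centered in $\supp f$, and split $f$ accordingly. By \eqref{eq_ball}, $\supp Jf$ lies within distance $T$ of the union. Now let $T\to0$.
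\end{proof}

Let $\U$ be the set of points of $M_1$ which have an open neighborhood $V$ and a bi-Lipschitz embedding $F:V\to M_2$ such that $g_1=F^*g_2$ on $V$, $F_*\mu_1=\mu_2$ on $F(V)$, and
\[
Jf=f\circ F^{-1}\ \text{ on }F(V),\qquad Jf=0\ \text{ elsewhere},\qquad f\in L^2(V).
\]
The set $\U$ is open and contains $O$. For $y\in\U$ we have $S_y=\{F(y)\}$, so the local maps fit together into a single map $F:\U\to M_2$.

Since $(e^{-tL_1}f,f')=(e^{-tL_2}Jf,Jf')$, we have $p^1_t(y,y')=p^2_t(F(y),F(y'))$ for $y,y'\in\U$. By (F3),
\begin{equation}\label{eq_dist}
d_2(F(y),F(y'))=d_1(y,y'),\qquad y,y'\in\U .
\end{equation}

\subsection{Continuation along a geodesic}

\begin{prop}\label{prop_step}
Let $\kappa$ be a unit speed geodesic of $g_1$. If $\kappa(t)\in\U$ for all small $t\ne0$, then $y_0=\kappa(0)$ belongs to $\U$.
\end{prop}

\begin{proof}
\emph{Step 1: A map which is constant on each $S_y$.}
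Fix $\ell>0$ such that $\kappa(\pm\ell)\in\U$ and $4\ell$ is less than the injectivity radius of $g_1$. Choose linearly independent unit vectors $v_1,\dots,v_n$ so close to $\dot\kappa(0)$ that $\exp_{y_0}(\pm\ell v_i)\in\U$. Put $z_i=\exp_{y_0}(-\ell v_i)$ and
\[
\Psi_1(y)=\big(d_1(y,z_i)\big)_{i=1}^n,\qquad \Psi_2(x)=\big(d_2(x,F(z_i))\big)_{i=1}^n .
\]
The map $\Psi_1$ is a smooth chart near $y_0$. Let $V$ be a small ball about $y_0$, relatively compact in this chart. Note that $V\cap\U\ne\emptyset$.

If $V$ is small enough, then for each $y\in V$ the minimizing geodesic from $z_i$ to $y$, prolonged to length $2\ell$, ends at a point $z_i'\in\U$. Let $x\in S_y$. By \eqref{eq_dist} and Lemma \ref{lem_S}(i),
\begin{align*}
2\ell=d_2(F(z_i),F(z_i'))&\le d_2(x,F(z_i))+d_2(x,F(z_i'))\\
&\le d_1(y,z_i)+d_1(y,z_i')=2\ell .
\end{align*}
The second inequality holds term by term, so $\Psi_2(x)=\Psi_1(y)$.

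Set $V'=\Psi_2^{-1}(\Psi_1(V))$ and $\pi=\Psi_1^{-1}\circ\Psi_2:V'\to V$. Then $V'$ is open and bounded, $\pi$ is Lipschitz and proper, and
\begin{equation}\label{eq_fibre}
S_y\subset\pi^{-1}(y),\qquad y\in V .
\end{equation}

\emph{Step 2: $J$ is a weighted composition operator.}
Let $f\in L^2$ have compact support in $V$, and let $\varphi\in C(V)$. By Lemma \ref{lem_S}(ii) and \eqref{eq_fibre}, $\supp Jf\subset\pi^{-1}(\supp f)$. We claim that
\begin{equation}\label{eq_mult}
J(\varphi f)=(\varphi\circ\pi)Jf .
\end{equation}
Write $f=\sum f_k$ according to a fine grid of coordinate cubes $Q_k$, such that $\varphi$ oscillates by at most $\varepsilon$ on each cube meeting $\supp f$. The function $J(\varphi f_k)-(\varphi\circ\pi)Jf_k$ has norm at most $2\varepsilon\|f_k\|$ and is supported in $\pi^{-1}(\overline{Q_k})$. These sets overlap at most $2^n$ times. Hence the two sides of \eqref{eq_mult} differ in norm by at most $C_n\varepsilon\|f\|$, and the claim follows.

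For $\chi\in C_0^\infty(V)$, define $\beta=J\chi$ on the preimage under $\pi$ of the interior of $\{\chi=1\}$. By \eqref{eq_mult}, these definitions are consistent and give a function $\beta$ on $V'$ with
\begin{equation}\label{eq_beta}
Jf=\beta\,(f\circ\pi),\qquad f\in C_0^\infty(V).
\end{equation}
Since $J$ is isometric,
\begin{equation}\label{eq_push}
\pi_*(\beta^2\mu_2)=\mu_1\quad\text{on }V .
\end{equation}
The function $J\chi$ lies in the domain of every power of $L_2$, and $L_2J\chi=JL_1\chi$. So $\beta$ is continuous by (F1), belongs to $H^1_{\mathrm{loc}}(V')$, and satisfies $L_2\beta=0$ weakly in $V'$.

Let $\zeta$ be Lipschitz with compact support in $V'$. Test $L_2Jf=JL_1f$ with $\beta\zeta$, and subtract the equation for $\beta$ tested with $\beta\zeta\,(f\circ\pi)$. This gives
\begin{equation}\label{eq_morph}
\int\langle d(f\circ\pi),d\zeta\rangle_{g_2}\,\beta^2d\mu_2=\int\zeta\,\big((L_1f)\circ\pi\big)\,\beta^2d\mu_2,\qquad f\in C_0^\infty(V).
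\end{equation}

\emph{Step 3: $\pi$ is open and discrete where $\beta\ne0$.}
Let $Z$ be a component of the nonempty open set $\{\beta\ne0\}$. By \eqref{eq_beta},
\begin{equation}\label{eq_inS}
x\in S_{\pi(x)},\qquad x\in Z .
\end{equation}
Together with Lemma \ref{lem_S}(i) and \eqref{eq_fibre}, this has the following consequence. For $x\in Z$ and $y'\in V$ there is $x'\in V'$ with
\begin{equation}\label{eq_lift}
\pi(x')=y',\qquad d_2(x,x')\le d_1(\pi(x),y').
\end{equation}
Thus $\pi|_Z$ is open. Moreover, near any point where it is locally injective, its local inverse is $1$-Lipschitz from $d_1$ to $d_2$.

Let $Z_0\Subset Z$ be open, and suppose that $y$ has $k$ distinct preimages in $Z_0$. For small $r$, the balls of radius $r$ about them are disjoint and lie in $Z_0$. Each has $\beta^2\mu_2$-measure at least $cr^n$, with $c=c(Z_0)>0$, and is mapped into $B_1(y,Cr)$. By \eqref{eq_push}, $kcr^n\le C'r^n$. So $k$ is bounded, and $\pi|_Z$ is discrete.

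Let $\mathcal B\subset Z$ be the closed set of points at which $\pi$ is not a local homeomorphism. By the theorem of Chernavskii and V\"ais\"al\"a \cite{Va} on discrete open maps between $n$-manifolds, both $\mathcal B$ and $\pi(\mathcal B)$ have topological dimension at most $n-2$. Hence $Z\setminus\mathcal B$ is connected and dense in $Z$.

\emph{Step 4: $\pi|_Z$ is proper.}
Near a point of $Z\setminus\mathcal B$ the map $\pi$ is bi-Lipschitz. It carries $(g_2,\beta^2\mu_2)$ to a pair $(\tilde g,b\mu_1)$ on an open subset of $V$, where $b$ is a bounded positive function. Equation \eqref{eq_morph} becomes
\[
\int\langle df,d\zeta\rangle_{\tilde g}\,b\,d\mu_1=\int\zeta\,(L_1f)\,b\,d\mu_1 .
\]
Subtracting the identities for the pairs $(f^2,\zeta)$ and $(f,2f\zeta)$ gives $|df|_{\tilde g}=|df|_{g_1}$ a.e. Thus $\tilde g=g_1$. The identity now reads $\int b\,\dv_{\mu_1}(\zeta\nabla_{g_1} f)\,d\mu_1=0$, so $db=0$ in the sense of distributions.

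Since $Z\setminus\mathcal B$ is connected, the constant $b>0$ is the same near all of its points. In coordinates,
\[
\beta^2\rho_2=b\,(\rho_1\circ\pi)\,|\det d\pi| ,
\]
where $\rho_j$ is the density of $\mu_j$. The local inverses of $\pi$ are $1$-Lipschitz, so $|\det d\pi|$ is bounded below. Hence $|\beta|$ has a positive lower bound on $Z\setminus\mathcal B$. By continuity the same bound holds on the closure of $Z$ in $V'$. Therefore $Z$ is closed in $V'$, and $\pi:Z\to V$ is proper. It is also open and $V$ is connected, so it is onto.

\emph{Step 5: There is one sheet, and $\beta=1$ on it.}
By \eqref{eq_inS}, a point $y\in V\cap\U$ has only one preimage in $\{\beta\ne0\}$, namely $F(y)$. Every component of this set maps onto $V$, so $Z$ is the only component.

The set $\pi(\mathcal B)$ is closed in $V$, and its complement is connected and dense. Over this complement $\pi|_Z$ is a proper local homeomorphism, hence a covering. The complement meets $\U$, so the covering has one sheet. As $\pi|_Z$ is open and $V\setminus\pi(\mathcal B)$ is dense, $\pi|_Z$ is injective.

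Thus $\pi:Z\to V$ is a locally bi-Lipschitz homeomorphism. By Step 4 and \eqref{eq_push}, it carries $(g_2,\beta^2\mu_2)$ to $(g_1,\mu_1)$. Since $\beta^2d(1/\beta)=-d\beta$ and $L_2\beta=0$, the function $w=(1/\beta)\circ(\pi|_Z)^{-1}$ satisfies $L_1w=0$ in $V$. It equals $1$ on $V\cap\U$. Unique continuation for the smooth elliptic operator $L_1$ gives $w=1$ in $V$. By \eqref{eq_beta} and density, $y_0\in\U$, with $F=(\pi|_Z)^{-1}$ near $y_0$.
\end{proof}

\subsection{Recovery of the medium}
Suppose that the compact set $M_1\setminus\U\subset M_1\setminus O$ is nonempty. Let $y_0$ be a point at which the function $\psi$ in (P) attains its maximum on this set. Let $\kappa$ be the geodesic through $y_0$ in the direction given by (P). Then $\psi(\kappa(t))>\psi(y_0)$, and hence $\kappa(t)\in\U$, for small $t\ne0$. This contradicts Proposition \ref{prop_step}.

So $\U=M_1$. By \eqref{eq_dist}, $F:M_1\to M_2$ preserves distances. In particular it is a bi-Lipschitz embedding with closed image. The image is also open, so $F$ is onto. By the definition of $\U$, it is an equivalence over $O$. This proves Theorem \ref{thm_smooth}.

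\section{Proof of Theorems \ref{thm_main} and \ref{thm_closed}. Corrugations and a category argument}\label{sec_generic}

\subsection{Density of condition (P) in a conformal class}
Corrugating a hypersurface of dimension at least two increases its largest principal curvature on average. An oscillating conformal factor can then turn this average gain into a pointwise one.

\begin{prop}\label{prop_dense}
Let $g$ be a smooth metric on $M$. If $M=\R^n$, let $O=\Omega_e$ and assume that $g-e$ is supported in the interior of $K$. If $M$ is closed, let $O$ be as in Theorem \ref{thm_closed}. Then there are functions $\sigma_\delta\in C^\infty(M)$, supported in the interior of $K$ when $M=\R^n$, such that
\[
\|\sigma_\delta\|_{C^0}=\mathcal O(\delta),\qquad\|\sigma_\delta\|_{C^1}=\mathcal O(1),
\]
and $e^{2\sigma_\delta}g$ satisfies \textup{(P)} on $M\setminus O$ for all small $\delta>0$. In particular, $e^{2\sigma_\delta}g\to g$ in $C^\theta$ for every $\theta<1$.
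\end{prop}

\begin{proof}
We first choose a function $\psi_0$ and a smooth cutoff $0\le\chi\le1$ with compact support.

If $M=\R^n$, let $\psi_0=|x-x_0|^2/2$ with $x_0\in\Omega_e$. Take $\chi$ supported in the interior of $K$ and equal to $1$ on $\supp(g-e)$.

If $M$ is closed, take a Morse function and move its critical points into $O$ by a diffeomorphism. Call the result $\psi_0$. Take $\chi=1$ on $M\setminus O$ and $\chi=0$ near the critical points.

In both cases $d\psi_0\ne0$ on the compact set $A=(M\setminus O)\cup\supp\chi$. Moreover, $\Hess_g\psi_0=g$ at each point of $M\setminus O$ where $\chi<1$.

Let $T=\ker d\psi_0$, a bundle of rank $n-1\ge2$ near $A$. Choose smooth functions $y_1,\dots,y_N$ whose differentials span every cotangent space. Define quadratic forms on $T_x$ by
\[
H_i(x)=(dy_i|_{T_x})^2,\qquad H(x,t)=\sum_{i=1}^N\cos t_i\,H_i(x),\qquad t\in\R^N .
\]
Traces, norms and eigenvalues are taken with respect to $g$, and $H^\circ$ denotes the trace free part of $H$. We have $\lambda_{\max}(H^\circ)\ge|H^\circ|/(n-1)$, and $H$ is bounded on $A\times\R^N$. So for a small constant $c>0$,
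\begin{equation}\label{eq_Q}
\lambda_{\max}(H)\ge Q:=\frac{\operatorname{tr}H}{n-1}+c|H^\circ|^2\quad\text{on }A\times\R^N .
\end{equation}
The function $Q$ is a trigonometric polynomial with smooth coefficients,
\[
Q(x,t)=Q_0(x)+\sum_\nu Q_\nu(x)\cos(\nu\cdot t),\qquad Q_0=\frac c2\sum_i|H_i^\circ|^2 .
\]
Here $\nu\cdot t$ runs through the phases $t_i$, $t_i+t_j$ with $i\le j$, and $t_i-t_j$ with $i<j$. At each point some $H_i$ has rank one. As $\dim T_x\ge2$, this $H_i$ is not a multiple of $g$. Hence $Q_0>0$ on $A$.

Put $\vartheta_i=y_i+iR\psi_0$ for $i=1,\dots,N$. For a large constant $R$, all the functions $\ell_\nu=\langle d(\nu\cdot\vartheta),d\psi_0\rangle_g$ are nonzero on $A$. Note that $d\vartheta_i=dy_i$ on $T$. For $B>0$ define
\[
\psi_\delta=\psi_0-\delta^2B\chi\sum_i\cos\frac{\vartheta_i}\delta,\qquad
\sigma_\delta=-\delta B\chi\sum_\nu\frac{Q_\nu}{\ell_\nu}\sin\frac{\nu\cdot\vartheta}\delta .
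\]
Let $\tilde g=e^{2\sigma_\delta}g$. On $\ker d\psi_\delta$, the conformal transformation law of the Hessian reads
\[
\Hess_{\tilde g}\psi_\delta=\Hess_g\psi_\delta+\langle d\sigma_\delta,d\psi_\delta\rangle_g\,g .
\]
Since $d\psi_\delta=d\psi_0+\mathcal O(\delta)$, each unit vector $v_0\in T_x$ lies within $\mathcal O(\delta)$ of a vector $v\in\ker d\psi_\delta$. With $H$ and $Q$ evaluated at $(x,\vartheta(x)/\delta)$, we get
\[
\Hess_{\tilde g}\psi_\delta(v,v)=\Hess_g\psi_0(v_0,v_0)+B\chi\big(H(v_0,v_0)-Q+Q_0\big)+\mathcal O(\delta),
\]
uniformly on $M\setminus O$ for fixed $B$. Take for $v_0$ a top eigenvector of $H$. By \eqref{eq_Q}, the right side is at least
\[
\lambda_{\min}(\Hess_g\psi_0)+B\chi Q_0-\mathcal O(\delta).
\]
Where $\chi<1$, the sum of the first two terms is at least $1$. Where $\chi=1$, it is at least $1$ once $B$ is large. Fix such a $B$. Then (P) holds with the function $\psi_\delta$ for all small $\delta$.
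\end{proof}

\subsection{Compactness of rough media}
Let $\mathcal M_k(M)$ be the set of media for which $\rho$ and the eigenvalues of $a=\rho g^{-1}$ relative to $e$ lie in $[1/k,k]$. Every medium belongs to some $\mathcal M_k(M)$. We write $m_j\to m$ if $a_j\to a$ in the sense of $G$-convergence in local coordinates, and $\rho_j\to\rho$ weakly-$*$ in $L^\infty$. The following properties are standard; see \cite{DM,JKO}.

\begin{itemize}
\item[(G1)] With this convergence, $\mathcal M_k(M)$ is a compact metrizable space. Uniform convergence of the coefficients implies convergence. If two convergent sequences agree on an open set, so do their limits.
\item[(G2)] Let $m_j\to m$ and $u_j\rightharpoonup u$ in $H^1_{\mathrm{loc}}$. If $\dv(a_jdu_j)$ converges strongly in $H^{-1}_{\mathrm{loc}}$, then its limit is $\dv(a\,du)$.
\item[(G3)] If $m_j\to m$, then the energies $E_{m_j}$, extended by $+\infty$ outside $H^1$, $\Gamma$-converge to $E_m$ in $L^2(M)$.
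\end{itemize}

Fix $M_1,M_2,O$ as in Theorem \ref{thm_smooth}, with reference metrics that agree on $O$. In the compact space $\mathcal M_k(M_1)\times\mathcal M_k(M_2)$, let $\mathcal D_k$ be the set of pairs with the same heat data on $O$. Let $\mathcal I_k$ be the set of pairs which are equivalent over $O$.

\begin{lem}\label{lem_closed}
The sets $\mathcal D_k$ and $\mathcal I_k$ are closed.
\end{lem}

\begin{proof}
For $z>0$ and $\varphi,\varphi'\in C_0^\infty(O)$, let $u\in H^1$ solve $-\dv(a\,du)+z\rho u=\varphi$. Then
\begin{equation}\label{eq_res}
\int u\varphi'\,dV_e=\int_0^\infty e^{-zt}\iint p^m_t(x,y)\varphi(y)\varphi'(x)\,dV_e(y)\,dV_e(x)\,dt .
\end{equation}
Let $m_j\to m$. The corresponding solutions $u_j$ are bounded in $H^1$. If a subsequence converges weakly to $\tilde u$, it converges strongly in $L^2_{\mathrm{loc}}$. Then $\rho_ju_j\to\rho\tilde u$ weakly in $L^2_{\mathrm{loc}}$, and hence strongly in $H^{-1}_{\mathrm{loc}}$. By (G2), $\tilde u=u$. So the quantities \eqref{eq_res} depend continuously on $m$. They determine $p_t^m$ on $O\times O$. Together with (G1), this shows that $\mathcal D_k$ is closed.

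Now let $(m_j,m_j')\in\mathcal I_k$ converge to $(m,m')$, with equivalences $\Phi_j$. These maps are uniformly bi-Lipschitz, because $g_j=\Phi_j^*g_j'$. After passing to a subsequence, they converge uniformly to a bi-Lipschitz homeomorphism $\Phi$ fixing $O$. The identities $\int\varphi\circ\Phi_j\,d\mu_j=\int\varphi\,d\mu_j'$, for continuous compactly supported $\varphi$, pass to the limit. Thus $\Phi_*\mu=\mu'$.

The Jacobians of $\Phi_j$ are bounded above and below. Hence $u_j\to u$ in $L^2(M_2)$ if and only if $u_j\circ\Phi_j\to u\circ\Phi$ in $L^2(M_1)$. Since $E_{m_j'}(u)=E_{m_j}(u\circ\Phi_j)$, property (G3) gives $E_{m'}(u)=E_m(u\circ\Phi)$ for all $u$. The energy determines its symmetric coefficient matrix, so $g=\Phi^*g'$ a.e.
\end{proof}

\subsection{Conclusion}
Let $X$ be one of the spaces of metrics in Theorem \ref{thm_main} or Theorem \ref{thm_closed}. For $g\in X$, let $m(g)$ be $(g,dV_g)$ or $(g,dx)$, as in the statement. Let $\mathcal R$ be the set of $g\in X$ such that every medium with the same heat data on $O$ as $m(g)$, on any admissible $M_2$, is equivalent to $m(g)$ over $O$.

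The set $\mathcal R$ is dense. Indeed, the smooth metrics to which Proposition \ref{prop_dense} applies are dense in $X$. The conformal perturbations given by that proposition stay in $X$, and they belong to $\mathcal R$ by Theorem \ref{thm_smooth}.

The set $\mathcal R$ is also a $G_\delta$. To see this, first fix $M_2$. By Lemma \ref{lem_closed}, $\mathcal D_k\setminus\mathcal I_k$ is a countable union of compact sets. So is its projection $\mathcal N_k$ to $\mathcal M_k(M_1)$. The set $\{g\in X:m(g)\in\mathcal M_k(M_1)\}$ is closed in $X$, and $g\mapsto m(g)$ is continuous on it by (G1). Hence $\{g\in X:m(g)\in\mathcal N_k\}$ is an $F_\sigma$ set.

The complement of $\mathcal R$ is the union of these sets over all $k$ and all $M_2$. In the Euclidean case there is only one $M_2$. In the closed case there are countably many, up to diffeomorphisms fixing $O$. Indeed, there are countably many diffeomorphism types of closed manifolds. By the disc theorem \cite{Pa}, each connected one admits at most two embeddings of a closed ball up to diffeomorphism. So $X\setminus\mathcal R$ is an $F_\sigma$ set.

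This proves Theorem \ref{thm_closed}. Combined with Proposition \ref{prop_reduction}, it also proves Theorem \ref{thm_main}. \qed

\end{document}
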